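\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\ii{\mathrm{i}}
\def\cR{\mathcal{R}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\cW{\mathcal{W}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cD{\mathcal{D}}
\def\cT{\mathcal{T}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\fc{\mathsf{c}}
\def\fs{\mathsf{s}}
\def\Arc{\mathsf{A}}
\def\Fper{F_{\mathrm{per}}}
\def\Hsec{H_{\mathrm{sec}}}
\def\hT{\hat\Theta}

\title{A direct proof that the outer semimajor axis drifts\\ in the four-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clarke, Fejoz and Guardia proved that, in the spatial four-body problem, the semimajor axis of the outer planet and the normalized angular momentum of the middle planet can follow any finite itinerary. We give a short, self-contained proof, which also removes their assumption that the two innermost masses differ. The outer planet is placed on a cometary orbit. Each of its pericenter passages gives the inner planets a small kick, and the length of the next revolution is so sensitive to this kick that the phases at the next passage can be chosen at will. Apart from averaging, the proof rests on Gronwall's inequality and Kronecker's theorem. The drifting time is polynomial in the inverses of the precision and of the planetary masses.
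\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{On the drift of semimajor axes}

Let four point masses $m_0,\dots,m_3>0$, with positions $x_j\in\RR^3$, move according to Newton's law
\begin{equation}\label{newton}
\ddot x_j=\sum_{i\ne j}m_i\frac{x_i-x_j}{|x_i-x_j|^3}.
\end{equation}
We call body $0$ the Sun and the others planets. When the planets are well separated, planet $j$ describes a slowly changing ellipse about the center of mass of bodies $0,\dots,j-1$. Its semimajor axis and eccentricity are denoted by $a_j$ and $e_j$. The normalized angular momentum $\tilde C_2$ of planet $2$ is the vector which points along its angular momentum and has length $\sqrt{1-e_2^2}$.

Laplace, Lagrange and Poisson found that the $a_j$ have no secular variation at the lowest orders of perturbation theory. Near circular and coplanar motions, this picture is confirmed for a large set of initial conditions by Arnold's theorem \cite{Arnold,Fejoz}, and over exponentially long times by the work of Nekhoroshev and Niederman \cite{Nekhoroshev,Niederman}. It fails in general. Clarke, Fejoz and Guardia first showed that $\tilde C_2$ can follow an arbitrary itinerary \cite{CFG2}, and then that $a_3$ can do so at the same time \cite{CFG1}. The purpose of this article is to give a simpler proof of the second result.

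\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $m_0,\dots,m_3>0$. Given $\tilde C_2^1,\dots,\tilde C_2^N$ in the closed unit ball of $\RR^3$, numbers $a_3^1,\dots,a_3^N>0$ and $\delta>0$, there are times $t_1<\dots<t_N$ and a nonempty open set of initial conditions whose solutions satisfy
\[
|\tilde C_2(t_j)-\tilde C_2^j|<\delta,\qquad |a_3(t_j)-a_3^j|<\delta,\qquad j=1,\dots,N.
\]
\end{theorem}

We deduce it from the quantitative Theorem~\ref{thm:quant} below. Some comments are in order.

\begin{itemize}
\item Under the additional hypothesis $m_0\ne m_1$, this is the main theorem of \cite{CFG1}.

\item Our orbits stay in the strongly hierarchical regime of \cite{CFG1}: in units where $a_1=1$, one has $1\ll a_2\ll a_3^{1/3}$. There are no close encounters. Each prescribed value is held during a full revolution of planet $3$.

\item For itineraries in a fixed compact set of nondegenerate values, the drifting time is $O(N\delta^{-4})$ as $\delta\to0$. If the planets have masses of order $\rho\to0$, it can be taken $O(N\rho^{-42})$.

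\item The orbits are not those of \cite{CFG1}, and we do not recover the finer description of them given there. Here $e_3$ is close to $1$, the eccentricity $e_1$ stays away from $0$, and $a_1/a_2$ tends to $0$ with $\rho$. The constants in our time estimates depend on the compact set just mentioned.
\end{itemize}

\subsection{Main ideas of the proof and comparison with earlier mechanisms}

The proof in \cite{CFG1} follows the geometric approach to Arnold diffusion. It constructs a normally hyperbolic cylinder and establishes a twist condition on it. It splits the invariant manifolds of the cylinder by means of the octupolar term \cite{FG}, which is where $m_0\neq m_1$ is needed. It then computes two scattering maps, relying in part on \cite{CFG2}, and concludes with the shadowing theorems of \cite{CFG3}. None of these steps occurs here. We proceed as follows.

\begin{itemize}
\item The two inner planets are placed near a Diophantine torus of their quadrupolar secular motion, the Lidov--Kozai motion \cite{Kozai,Lidov}. There they are integrable to all orders (Sections~\ref{sec:secular} and~\ref{sec:inner}).

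\item Planet $3$ is placed on a nearly parabolic orbit. Each pericenter passage changes four actions of the inner system, by amounts which depend on three phases. A suitable choice of phases pushes the actions into any given half-space (Section~\ref{sec:kick}). By conservation of energy, the actions determine $a_3$.

\item A small change in the kick produces a huge change in the next period of planet $3$. A short arc of initial conditions is therefore stretched into a curve along which the actions are nearly constant and the phases are nearly dense. The phases can thus be chosen anew at every passage, and the orbit is obtained from nested arcs (Sections~\ref{sec:return}--\ref{sec:proofs}).
\end{itemize}

From \cite{CFG1,CFG2} we take the choice of variables and the idea that a slow outer planet can exchange energy with the secular motion of the inner ones. The coupling term $V_1$ below corresponds to their $H_1^{23}$. The alternation of a kick and a long Keplerian flight is the \emph{Kepler map} of cometary dynamics \cite{CV,Petrosky}. The stretching caused by long flights underlies the work of Sitnikov, Alekseev and Moser \cite{Moser}, and drift through freely chosen phases is familiar from the anti-integrable limit \cite{EMR}. Secular kicks in parabolic encounters were computed in \cite{HR}. Nearly parabolic orbits have already been used to prove instability in three-body problems \cite{DKRS,GMPS,GP,HW}, by way of an exponentially small splitting of invariant manifolds. We avoid such effects by making the passage last about as long as a Lidov--Kozai cycle.

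\section{Deprit coordinates and a quantitative statement}

\subsection{The coordinates}

Let $\bar m_j=m_0+\dots+m_j$ and $\mu_j=m_j\bar m_{j-1}/\bar m_j$. Jacobi's vector $q_j$ joins the center of mass of bodies $0,\dots,j-1$ to body $j$, and $p_j=\mu_j\dot q_j$. The Hamiltonian of \eqref{newton} is
\begin{equation}\label{jacobi}
H=\sum_{j=1}^3\Big(\frac{|p_j|^2}{2\mu_j}-\frac{\mu_j\bar m_j}{|q_j|}\Big)-\sum_{j=2}^3\sum_{i<j}m_im_j\Big(\frac1{|x_j-x_i|}-\frac1{|q_j|}\Big).
\end{equation}
Put $C_j=q_j\times p_j$, $\Gamma_j=|C_j|$, $S=C_1+C_2$ and $C=S+C_3$. For $j=1,2$, let $\ell_j$ be the mean anomaly and $L_j=\mu_j\sqrt{\bar m_ja_j}$, so that $\tilde C_2=C_2/L_2$. Let $R_j$ be the radial component of $p_j$.

We work on the invariant submanifold where $C$ points along the third coordinate axis. Write $\cR_1,\cR_3$ for the rotations about the first and third axes. Let $\cF_j$ be the orthonormal frame whose third axis is along $C_j$, and whose first axis points to the pericenter if $j=1,2$ and to $q_3$ if $j=3$. Then
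\begin{equation}\label{frames}
\begin{aligned}
\cF_1&=\cR_3(h)\,\cR_1(i_S)\,\cR_3(\psi)\,\cR_1(i_1)\,\cR_3(\gamma_1),\\
\cF_2&=\cR_3(h)\,\cR_1(i_S)\,\cR_3(\psi)\,\cR_1(-i_2)\,\cR_3(\gamma_2),\\
\cF_3&=\cR_3(h)\,\cR_1(-i_3)\,\cR_3(\varphi).
\end{aligned}
\end{equation}
Here $i_1,i_2$ are the angles that $C_1,C_2$ make with $S$, and $i_S,i_3$ are those that $S,C_3$ make with $C$. They are determined by the lengths of these vectors. The mutual inclinations are $i_{12}=i_1+i_2$ and $i_{23}=i_S+i_3$.

Where $0<e_1,e_2<1$ and $0<i_{12},i_{23}<\pi$, we obtain Deprit's analytic coordinates \cite{CP,Deprit}, in which the symplectic form is
\begin{equation}\label{deprit}
\sum_{j=1}^2(dL_j\wedge d\ell_j+d\Gamma_j\wedge d\gamma_j)+d|S|\wedge d\psi+dR_3\wedge d|q_3|+d\Gamma_3\wedge d\varphi+d|C|\wedge dh .
\end{equation}
Indeed, $p_j\cdot dq_j=R_j\,d|q_j|+C_j\cdot\vartheta_j$, where $\vartheta_j$ is the infinitesimal rotation of the frame attached to $q_j$ and $C_j$. Each factor in \eqref{frames} contributes to $\vartheta_j$ its axis times the differential of its angle. The inclinations drop out of the sum over $j$, since their axes are orthogonal to the corresponding angular momenta. Delaunay's planar transformation for $j=1,2$ then gives \eqref{deprit}.

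\subsection{Drift with time estimates}

Fix $m_0,\tilde m_1,\tilde m_2,\tilde m_3>0$ and let $m_j=\rho\,\tilde m_j$ for $j\geq1$. The case of fixed masses is $\rho=1$. Let $\mathcal U$ be the set of pairs $(x,a)\in\RR^3\times(0,\infty)$ such that $|x|<1$ and $x$ is neither parallel nor orthogonal to the third axis.

\begin{theorem}\label{thm:quant}
Let $\mathcal K\subset\mathcal U$ be compact. Let $\eps>0$ be small enough and let $\eps^{1/10}\le\rho\le1$. For every itinerary $(\tilde C_2^j,a_3^j)_{1\le j\le N}$ in $\mathcal K$ with $N\le1/\eps$, there are a solution of \eqref{newton} and times
\[
0\le t_1<t_1'\le t_2<\dots\le t_N<t_N'=O(N\rho^{-2}\eps^{-4})
\]
such that each interval $[t_j,t_j']$ covers a full revolution of planet $3$, and on this interval
\[
\tilde C_2=\tilde C_2^j+O(\eps),\qquad a_3=a_3^j+O(\eps).
\]
On all of $[0,t_N']$, the eccentricities $e_1,e_2$ stay away from $1$, and
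\[
a_1/a_2\asymp\eps^2,\qquad a_2/|q_3|=O(\eps^2),\qquad a_2/a_3\asymp\rho\,\eps^{24/5}.
\]
The constants and the threshold for $\eps$ depend only on $m_0,\tilde m_1,\tilde m_2,\tilde m_3$ and $\mathcal K$.
\end{theorem}

The time estimates of the introduction correspond to $\rho=1$, $\eps\asymp\delta$ and to $\eps=\rho^{10}$. From now on, all estimates are uniform in $\rho\in[\eps^{1/10},1]$, and $o(1)$ refers to $\eps\to0$ unless another limit is indicated.

\section{Reduction to the secular Hamiltonian}\label{sec:secular}

In this section we scale the variables, average out $\ell_1$ and $\ell_2$, and compute the leading terms of what remains.

\subsection{Scaling and Legendre expansion}

The solution will be dilated at the end, so we may look for it with $a_2$ close to $1$. Divide the Hamiltonian and the momenta by $L_*=\mu_2\sqrt{\bar m_2}\asymp\rho$. Then $a_2=L_2^2$. Write $\eps L_1,\eps\Gamma_1$ for the actions of planet $1$, so that $a_1=a_*L_1^2$ with $a_*\asymp\eps^2$. Given a parameter $\sigma>0$, define $p\asymp\sigma^{-2}$ by $\mu_3\sqrt{\bar m_3p}=L_*/\sigma$, and set
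\begin{gather*}
G=|S|,\qquad g=\psi+\gamma_2,\qquad \eps K=G-\Gamma_2,\qquad k=-\gamma_2,\\
Z=\sigma^{-1}-\Gamma_3,\qquad \Psi=|C|-\sigma^{-1},\qquad r=|q_3|/p,\qquad R=\sigma pR_3 .
\end{gather*}
The symplectic form becomes
\[
\eps\,(dL_1\wedge d\ell_1+d\Gamma_1\wedge d\gamma_1+dK\wedge dk)+dL_2\wedge d\ell_2+dG\wedge dg+\sigma^{-1}dR\wedge dr-dZ\wedge d\varphi+d\Psi\wedge dh .
\]
The action $\Psi$ is a first integral. We set it to $0$ once the equations of motion have been formed.

We take $1/n_*$ as unit of time, where $n_*=\sqrt{\bar m_3/p^3}\asymp\sigma^3$, and define
\[
\nu=\frac{\mu_1m_2a_*^2}{8\eps n_*L_*}\asymp\frac{\rho\eps^3}{\sigma^3},\qquad \kappa=\frac{\mu_2m_3}{4n_*L_*p^3}\asymp\rho\sigma^3 .
\]
We choose $\sigma$ so that $\nu$ equals a small constant, to be fixed in Proposition~\ref{prop:kick}. Then
\begin{equation}\label{sizes}
\sigma\asymp\rho^{1/3}\eps,\qquad n_*\asymp\rho\eps^3,\qquad\kappa\asymp\rho^2\eps^3 .
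\end{equation}

The actions range over a fixed compact subset of $\{0<K<\Gamma_1<L_1,\ |Z+\Psi|<G<L_2\}$, and $1/r$ and $R$ are bounded. We use $1/r$ rather than $r$ as a coordinate; all functions below extend smoothly across $1/r=0$. In Sections~\ref{sec:secular} and~\ref{sec:inner}, an estimate $O(\cdot)$ applies to a function and to each of its derivatives. The two triangles of angular momenta give
\begin{equation}\label{angles}
\cos i_{12}=\frac K{\Gamma_1}+O(\eps),\quad i_2=\frac\eps G\sqrt{\Gamma_1^2-K^2}+O(\eps^2),\quad \cos i_{23}=\frac{Z+\Psi}G+O(\eps),\quad i_3=O(\eps).
\end{equation}

The Hamiltonian is now $H=H_1(L_1)+H_2(L_2)+\sigma^{-1}E+\Fper$. The Keplerian terms $H_1$ and $H_2$ have frequencies $\asymp\eps^{-3}n_*^{-1}$ and $\asymp n_*^{-1}$, and
\[
E=\frac{R^2}2+\frac{\Gamma^2}{2r^2}-\frac1r,\qquad\Gamma=1-\sigma Z .
\]
Let $\zeta_j$ be the angle between $q_j$ and $q_{j+1}$, and let $P_2(x)=(3x^2-1)/2$. Since $|q_1|/|q_2|$ and $|q_2|/|q_3|$ are $O(\eps^2)$, expanding the last sum in \eqref{jacobi} gives
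\begin{equation}\label{legendre}
\Fper=-8\eps\nu\Big(\frac{|q_1|^2}{a_*^2|q_2|^3}P_2(\cos\zeta_1)+O(\eps^2)\Big)-\frac{4\kappa}{r^3}\Big(|q_2|^2P_2(\cos\zeta_2)+O(\eps^2)\Big).
\end{equation}
The first bracket depends only on the \emph{inner variables} $L_1,\ell_1,L_2,\ell_2,\Gamma_1,\gamma_1,K,k,G$.

\subsection{Averaging of the inner mean anomalies}

Let $\cM$ be the space of functions $\eps A_1+\kappa r^{-3}A_2$, where $A_1,A_2=O(1)$, the function $A_1$ depends only on the inner variables, and $A_2$ does not depend on $h$. Thus $\Fper\in\cM$. Let $\langle\cdot\rangle$ denote the mean over $\ell_1$ and $\ell_2$.

\begin{lemma}\label{lem:average}
For every integer $M$ there is a symplectic change of variables, $O(\eps^3)$-close to the identity, which preserves $\Psi$, changes $E$ by $O(\sigma\kappa)$, and transforms $H$ into
\[
H_1+H_2+\sigma^{-1}E+\langle\Fper\rangle+\eps^3F'+O(\eps^{3M}),
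\]
where $F'\in\cM$ is independent of $\ell_1$ and $\ell_2$.
\end{lemma}

\begin{proof}
The Hamiltonian vector fields of elements of $\cM$ are $O(1)$. The Poisson brackets satisfy
\[
\{\cM,\cM\}\subset\cM,\qquad\{\sigma^{-1}E,\cM\}\subset\kappa r^{-3}O(1),\qquad\{H_2,\cM\}\subset n_*^{-1}\cM .
\]
Suppose that, modulo $O(\eps^{3M})$, the dependence on $\ell_1,\ell_2$ is confined to a term $F\in\eps^{3j}\cM$. By integration in $\ell_1$ and in $\ell_2$, solve
\[
\{H_1,\chi_1\}=\langle F\rangle_{\ell_1}-F,\qquad\{H_2,\chi_2\}=\langle F\rangle-\langle F\rangle_{\ell_1},
\]
with $\chi_1\in n_*\eps^{3j+3}\cM$, $\chi_2\in n_*\eps^{3j}\cM$, and $\chi_2$ independent of $\ell_1$. Compose $H$ with the time-one map of $\chi_1+\chi_2$ and expand in a finite Lie series with remainder $O(\eps^{3M})$. The term $F$ is replaced by $\langle F\rangle$. Since $n_*=O(\eps^3)$, all other new terms, including $\{H_2,\chi_1\}$, lie in $\eps^{3j+3}\cM$. After $M$ steps we are done. The bound on the change of $E$ follows from the second bracket relation.
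\end{proof}

\subsection{The leading secular terms}

Drop $H_1+H_2$ and the remainder $O(\eps^{3M})$, and set $L_1=L_2=1$. We call the result the secular Hamiltonian. It still describes the motion of planet $3$ along its orbit.

\begin{lemma}\label{lem:secular}
The secular Hamiltonian is
\[
\sigma^{-1}E+\eps\big(\nu G^{-3}W+\eps A\big)-\kappa r^{-3}V,\qquad V=V_0+\eps V_1+O(\eps^2),
\]
where $A=O(1)$ depends only on $\Gamma_1,\gamma_1,K,k,G$, and
\begin{align}
W&=6\Gamma_1^2-5-3K^2+15(1-\Gamma_1^2)(1-K^2/\Gamma_1^2)\sin^2\gamma_1,\label{W}\\
V_0&=Q(G-\eps K,v),\qquad Q(x,v)=6x^2-5+15(1-x^2)v_1^2-3x^2v_3^2,\label{V0}\\
V_1&=\frac{\sin i_{23}}{2G}\,\mathrm{Re}\big[z\,\big(b_1\sin2\varphi+2b_2\cos i_{23}\sin^2\varphi\big)\big].\label{V1}
\end{align}
Here $v=\cR_3(-g)(\cos\varphi,\ \cos i_{23}\sin\varphi,\ -\sin i_{23}\sin\varphi)$, $z=\sqrt{\Gamma_1^2-K^2}\,e^{\ii k}$, and
\[
b_1=-6G^2\sin g+\ii(30-24G^2)\cos g,\qquad b_2=6G^2\cos g+\ii(30-24G^2)\sin g .
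\]
\end{lemma}

\begin{proof}
In the frame of a Keplerian ellipse, the time average of $qq^T$ is $\frac12a^2\,\mathrm{diag}(1+4e^2,1-e^2,0)$. Hence, for a unit vector $v$, the average of $|q|^2P_2(v\cdot q/|q|)$ is $\frac14a^2Q(\sqrt{1-e^2},v)$.

Apply this to $q_1$ in the first bracket of \eqref{legendre}. To average over $\ell_2$, use $|q_2|^{-3}d\ell_2=\Gamma_2^{-3}(1+e_2\cos f_2)\,df_2$, where $f_2$ is the true anomaly. On the unit sphere $Q(\Gamma_1,\cdot)$ is a traceless quadratic form, so its mean over a great circle is $-\frac12$ times its value at the pole. The pole $C_2/|C_2|$ has first and third coordinates $\sin i_{12}\sin\gamma_1$ and $\cos i_{12}$ in $\cF_1$. With \eqref{angles}, this gives \eqref{W}.

The second bracket gives $V=Q(\Gamma_2,v')+O(\eps^2)$, where $v'$ is the direction of $q_3$ in $\cF_2$. By \eqref{frames},
\[
v'=\cR_3(k)\cR_1(i_2)\cR_3(-k)\,v=v+i_2\,(\cos k,\sin k,0)\times v+O(\eps^2).
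\]
Therefore $V=V_0+\eps V_1+O(\eps^2)$ with
\[
V_1=G^{-1}v_3\big[(30-24G^2)\,v_1\,\mathrm{Im}\,z-6G^2v_2\,\mathrm{Re}\,z\big].
\]
Substituting the components of $v$ gives \eqref{V1}.
\end{proof}

\section{The dynamics of the two inner planets}\label{sec:inner}

\subsection{A Diophantine Lidov--Kozai torus}

The inner secular energy is proportional to $G^{-3}W$. It has to stay small while $G$ changes by a large amount, so we work near the level $W=0$.

\begin{lemma}\label{lem:torus}
For the Hamiltonian $W$ and the form $d\Gamma_1\wedge d\gamma_1+dK\wedge dk$, there are analytic action-angle variables $(I,\theta)$, with $I=(J,K)$, near a torus $\{I=I^0\}$ contained in $\{0<K<\Gamma_1<1\}$, such that:
\begin{enumerate}
\item $W(I^0)=0$, and the frequency vector $\omega^0=\nabla W(I^0)$ is Diophantine;
\item on this torus $z=\sum_{l\in\mathbb Z}z_l\,e^{\ii(l\theta_1+\theta_2)}$, with infinitely many $z_l\ne0$.
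\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<K<1/\sqrt3$ and $\xi=\Gamma_1^2$. The function $\xi W$ is a polynomial in $\xi$ of degree at most $2$, negative at $\xi=K^2$ and positive at $\xi=1$. It has exactly one root in between, and this root is simple. Thus $\{W=0\}$ is a graph over $\gamma_1\in\TT$, on which $\dot\gamma_1=\partial_{\Gamma_1}W>0$. With $J=\frac1{2\pi}\oint\Gamma_1d\gamma_1$, the generating function $\int_0^{\gamma_1}\Gamma_1d\gamma_1+Kk$ defines action-angle variables in which $\Gamma_1$ and $k-\theta_2$ depend only on $I$ and $\theta_1$. So $z$ has an expansion of the stated form.

Eliminating $\gamma_1$ from $\dot\Gamma_1=-\partial_{\gamma_1}W$ by means of $W=0$, we find
\begin{equation}\label{cubic}
\dot\xi^2=16\,(5+3K^2-6\xi)\big(-9\xi^2+(10+12K^2)\xi-15K^2\big).
\end{equation}
The variable $\xi$ oscillates between the two roots of this cubic that lie in $(K^2,1)$. As $K^2\to1/3$, these roots tend to $5/9$ and $1$, and the cubic tends to $96(1-\xi)^2(9\xi-5)$. Hence the period of $\gamma_1$ tends to infinity. Meanwhile $\dot k=\partial_KW\le-6K$. The ratio of the two frequencies is therefore a continuous, unbounded function of $K$, and it is Diophantine for some $K=K^0$.

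If only finitely many $z_l$ were nonzero, $\xi=|z|^2+K^2$ would be a nonconstant trigonometric polynomial in $\theta_1$, of degree $d$ say. The two sides of \eqref{cubic} would have degrees $2d$ and $3d$, which is absurd.
\end{proof}

\subsection{Normal form near the torus}

Put
\[
\beta=\eps^{4/5},\qquad u=\big(\eps^{-M}(L_1-1),\ \eps^{-M}(L_2-1),\ \eps^M\ell_1,\ \eps^M\ell_2\big),
\]
where $\ell_1,\ell_2$ are lifted to $\RR$. The scaling in $u$ lets us treat the fast degrees of freedom as slow variables which hardly move.

\begin{proposition}\label{prop:normal}
After a further change of variables, which moves $(I,\theta)$ by $O(\eps)$ and $g$ by $O(\eps^2)$, the following holds in any region where $|I-I^0|/\beta$ and $|u|$ are bounded. Up to terms whose $C^1$ norm is $O(\eps^{M-7})$, Newton's equations consist of $\dot u=0$ and Hamilton's equations for
\[
\Hsec=\sigma^{-1}E+\eps\,\cW(I,G)-\kappa r^{-3}V .
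\]
Here $\cW=\nu G^{-3}W(I)+O(\eps)$, and still $V=V_0+\eps V_1+O(\eps^2)$.
\end{proposition}

\begin{proof}
After Lemma~\ref{lem:average}, the remainder contributes $O(\eps^{3M-1})$ to the vector field, and $\dot\ell_j=O(\eps^{-7})$. Passing to $u$ costs a factor $\eps^{-M}$ in $\dot L_j$, and another one when the remainder is differentiated. Replacing $L_j$ by $1$ in the other equations makes an error $O(\eps^M)$. So, to the stated accuracy, $\dot u=0$ and the other variables obey the secular Hamiltonian.

It remains to remove $\theta$ from $\nu G^{-3}W+\eps A$, which is Birkhoff's normal form. Let $D_0=\omega^0\cdot\partial_\theta$ and $D_1=(\nabla W(I)-\omega^0)\cdot\partial_\theta$. Since $\omega^0$ is Diophantine, $D_0$ is invertible on smooth functions of zero mean. Suppose that the part which depends on $\theta$ is $\eps^jA_j$, with $j\ge1$ and $A_j=O(1)$ of zero mean. Then
\[
\chi=\nu^{-1}G^3\sum_{l=0}^{2M+1}(-D_0^{-1}D_1)^lD_0^{-1}A_j
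\]
solves $\nu G^{-3}\nabla W\cdot\partial_\theta\chi=A_j$, up to an error which vanishes to order $2M+2$ at $I=I^0$. In our region this error is $O(\eps^M)$ in the $C^2$ norm. Apart from it, the time-one map of $\eps^{j+1}\chi$ leaves a dependence on $\theta$ only at order $\eps^{j+1}$. We repeat this $M$ times.

Each of these maps moves $(I,\theta)$ by $O(\eps)$ and $g$ by $O(\eps^2)$, and fixes the other variables. As $V_0$ depends on $(I,\theta)$ only through $\eps K$, the function $V$ changes by $O(\eps^2)$.
\end{proof}

\section{Computation of the kick}\label{sec:kick}

We now study the leading effect of one pericenter passage. The Keplerian parabola with $\Gamma=1$ is given, in terms of its true anomaly $f$ and of $x=\tan(f/2)$, by
\[
1/r=w_*(f)=1+\cos f,\qquad t=t_*(f)=\tfrac12\big(x+\tfrac13x^3\big).
\]
Along it $r^{-3}dt=w_*\,df$. In $V_0$ and $V_1$ set $\eps=0$, $I=I^0$, $\cos i_{23}=Z/G$ and $\varphi=f+\gamma_3$. Define
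\[
\cL_0=\int_{-\pi}^\pi w_*V_0\,df,\qquad \cL_1=\int_{-\pi}^\pi w_*\,V_1\big(\theta+\nu G^{-3}\omega^0\,t_*(f)\big)\,df .
\]
These are functions of the phases $\Theta=(\theta_1,\theta_2,g)\in\TT^3$ and of the parameters $G,Z,\gamma_3$. Since $V_0$ contains only the harmonics $0$ and $\pm2$ in $\varphi$,
\begin{equation}\label{L0}
\cL_0=\pi\Big[5-3G^2-\Big(1-\frac{Z^2}{G^2}\Big)\big(3G^2+15(1-G^2)\sin^2g\big)\Big].
\end{equation}
This does not depend on $\gamma_3$, which is why $Z$ moves only at the next order. Put
\[
\cS=\big(\partial_{\theta_1}\cL_1,\ \partial_{\theta_2}\cL_1,\ \partial_g\cL_0,\ -\partial_{\gamma_3}\cL_1\big),\qquad\cD=(\omega^0\cdot\partial_\theta)^2\cL_1 .
\]
Both are analytic in $\Theta$ and, with their $\Theta$-derivatives, continuous in the parameters. We shall see that $\cS$ is the kick received by $(J,K,G,Z/\eps)$, and that $\cD$ measures how the energy kick varies along the inner flow.

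\begin{proposition}\label{prop:kick}
Let $\cT$ be a compact subset of $\{|Z|<G<1\}$. If $\nu$ is small enough, there is $c>0$ with the following property. For every $(G,Z)\in\cT$, every $\gamma_3$ and every unit vector $\alpha\in\RR^4$, there is $\Theta\in\TT^3$ at which
\[
\alpha\cdot\cS\ge2c\qquad\text{and}\qquad|\cD|\ge2c .
\]
\end{proposition}

The proof uses the two integrals
\[
\fc(\omega)=\int_{-\pi}^\pi w_*\cos2f\,\cos(\omega t_*)\,df,\qquad\fs(\omega)=\int_{-\pi}^\pi w_*\sin2f\,\sin(\omega t_*)\,df .
\]

\begin{lemma}\label{lem:cs}
As $\omega\to0^+$, we have $\fc=-\frac{2\pi}9\omega+O(\omega^{5/3})$ and $\fs=-\frac{2\pi}3\omega+(s_0+o(1))\,\omega^{4/3}$, with $s_0>0$.
\end{lemma}

\begin{proof}
Integrate with respect to $t=t_*$, using $w_*df=w_*^3dt$. As $t\to+\infty$ we have $x^3\sim6t$, and
\[
w_*^3\cos2f=\tfrac29t^{-2}+O(t^{-8/3}),\qquad w_*^3\sin2f\sim-\tfrac89\,6^{-1/3}\,t^{-7/3}.
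\]
Since $\fc(0)=0$, we have $\fc=2\int_0^\infty w_*^3\cos2f\,(\cos\omega t-1)\,dt$. The first claim follows from $\int_0^\infty t^{-2}(1-\cos t)\,dt=\pi/2$. Next,
\[
\fs=\omega\int_{-\pi}^\pi w_*t_*\sin2f\,df+2\int_0^\infty w_*^3\sin2f\,(\sin\omega t-\omega t)\,dt .
\]
The first integral equals $8\int_\RR x^2(1+\frac13x^2)(1-x^2)(1+x^2)^{-4}dx=-2\pi/3$. By dominated convergence, the second is asymptotic to a positive multiple of $\omega^{4/3}\int_0^\infty t^{-7/3}(t-\sin t)\,dt$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kick}]
Let $\omega_l=\nu G^{-3}(l\omega^0_1+\omega^0_2)$. By Lemma~\ref{lem:torus}, we can fix three indices $l$ for which $z_l\ne0$ and the $\omega_l$ have the same sign. By Lemma~\ref{lem:cs}, each of the odd functions $\fs/\fc$ and $\fc/\fs$ has the form $d_0+(d_1+o(1))\,\omega^{1/3}$ as $\omega\to0^+$, with $d_1\ne0$. The cube root is strictly concave. Hence, if $\nu$ is small, then for all $(G,Z)\in\cT$ the numbers $\fc(\omega_l),\fs(\omega_l)$ are nonzero and
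\begin{equation}\label{nonaffine}
\text{neither $(\fs/\fc)(\omega_l)$ nor $(\fc/\fs)(\omega_l)$ is an affine function of $l$ on these three indices.}
\end{equation}

We claim that the four components of $\cS$ are linearly independent functions of $\Theta$. Suppose $\alpha\cdot\cS\equiv0$. The mean of $\cL_1$ over $\theta_2$ vanishes, and $\partial_g\cL_0\not\equiv0$ by \eqref{L0}. So $\alpha_3=0$. By \eqref{V1},
\[
\cL_1=\frac{\sin i_{23}}{2G}\,\mathrm{Re}\sum_lz_l\,e^{\ii(l\theta_1+\theta_2)}\big(b_1\Sigma_l+b_2\Sigma_l'\big),\qquad\Sigma_l=\fc(\omega_l)\sin2\gamma_3+\ii\,\fs(\omega_l)\cos2\gamma_3,
\]
where $\Sigma'_l$ does not depend on $\Theta$ either. Since $30-24G^2>6G^2$, the functions $b_1,b_2$ of $g$ are linearly independent over $\mathbb C$. Therefore $\ii(l\alpha_1+\alpha_2)\Sigma_l=\alpha_4\,\partial_{\gamma_3}\Sigma_l$ whenever $z_l\ne0$. The real and imaginary parts of this relation are
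\[
\cos2\gamma_3\,\big[(l\alpha_1+\alpha_2)\,\fs(\omega_l)+2\alpha_4\,\fc(\omega_l)\big]=0,\qquad
\sin2\gamma_3\,\big[(l\alpha_1+\alpha_2)\,\fc(\omega_l)+2\alpha_4\,\fs(\omega_l)\big]=0 .
\]
One of the two brackets thus vanishes for all three indices. By \eqref{nonaffine}, $\alpha_4=0$, and then $\alpha_1=\alpha_2=0$. This proves the claim.

For a unit vector $\alpha$, the function $\alpha\cdot\cS$ has zero mean on $\TT^3$ and is not identically zero. It is therefore positive on a nonempty open set. The analytic function $\cD$ is not identically zero, because $\cL_1$ depends on $\theta$ and $\omega^0$ is nonresonant. So $\cD\ne0$ somewhere in that open set. Compactness of the set of $(G,Z,\gamma_3,\alpha)$ provides $c$.
\end{proof}

\section{Analysis of the return map}\label{sec:return}

In this section we follow planet $3$ from one apocenter to the next. We work near the level $\Hsec=0$, with $\cW\asymp\beta$. Then $-E$ is of the order of
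\[
\eta=\sigma\eps\beta\asymp\rho^{1/3}\eps^{14/5}.
\]
The exponent in $\beta$ has been chosen so that, by \eqref{sizes} and $\rho\ge\eps^{1/10}$,
\begin{equation}\label{two}
\kappa^2\beta^{-2}\eta^{-3/2}\asymp\rho^{7/2}\eps^{1/5}\to0,\qquad\eps\kappa\,\eta^{-3/2}\asymp\rho^{3/2}\eps^{-1/5}\to\infty .
\end{equation}
The first relation makes a passage a small perturbation. The second will give the stretching.

\subsection{The true anomaly as time}

Define $f$ and $\gamma_3$ by
\[
\Gamma^2/r-1=e_3\cos f,\qquad\Gamma R=e_3\sin f,\qquad\gamma_3=\varphi-f,\qquad\text{where}\quad e_3^2=1+2\Gamma^2E .
\]
The pair $(E-\sigma\kappa r^{-3}V,f)$ is a small perturbation of a system of polar coordinates in the $(1/r,R)$-plane, and its first member equals $\sigma(\Hsec-\eps\cW)$. So we may use $\Hsec$ and $f$ in place of $r$ and $R$. We append $\eps^{-M/2}\Hsec$ to $u$ as a fifth component. The variables are now $f$, the phases $\Theta=(\theta,g)$, and the slow variables
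\[
y=(I,G,Z,\gamma_3,h,u).
\]
Given a constant $B$, let $\cN$ be the set where
\[
(G,Z)\in\cT,\qquad|I-I^0|\le B\beta,\qquad B^{-1}\beta\le\cW\le B\beta,\qquad|u|\le1 .
\]
The estimates below hold on a slightly larger set of the same form. Put
\[
w(y,f)=\Gamma^{-2}\Big(1+\sqrt{1-2\Gamma^2\sigma\eps\cW}\,\cos f\Big),\qquad\Omega(y)=(\partial_I\cW,\ \eps\,\partial_G\cW).
\]
For $|f|\le\pi$ and $j=1,2$ we have
\begin{equation}\label{w}
w\asymp\eta+(\pi-|f|)^2,\qquad|\partial_y^jw|=O(\sigma w+\sigma\eps)=O(\beta^{-1}w).
\end{equation}

In the remainder of this subsection, $O(\cdot)$ is meant in the $C^1$ norm. Since $w$, $\sigma$ and $\kappa$ are bounded below by fixed powers of $\eps$, we can fix $M$ so large that the error terms of Proposition~\ref{prop:normal}, and the dependence on $u$, are absorbed in the remainders.

By the definition of $w$, we have $1/r=w+\sigma\kappa r^{-3}O(1)$, whence $1/r=w\,(1+\sigma\kappa w^2O(1))$. Hamilton's equations give
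\begin{gather*}
\dot I=\kappa r^{-3}\eps^{-1}\partial_\theta V,\qquad\dot G=\kappa r^{-3}\partial_gV,\qquad\dot Z=-\kappa r^{-3}\partial_\varphi V,\qquad\dot h=-\kappa r^{-3}\partial_\Psi V,\\
\dot\gamma_3=\kappa r^{-3}O(1),\qquad\dot\Theta=\Omega+\kappa r^{-3}O(1),\qquad\dot f=\Gamma r^{-2}+\sigma\kappa r^{-3}O(1).
\end{gather*}
Here we used that $\eps^{-1}\partial_IV=O(1)$. With a prime denoting $d/df$, Newton's equations thus become
\begin{equation}\label{ode}
y'=\kappa w\,Y(y,\Theta,f),\qquad\Theta'=\frac{\Omega}{\Gamma w^2}+\kappa w\,O(1)+\frac{\sigma\kappa}w\,O(1),
\end{equation}
where $Y=O(1)$ has components
\begin{equation}\label{Y}
\begin{gathered}
Y_I=\partial_\theta V_1+O(\eps),\qquad Y_G=\partial_gV_0+O(\eps),\qquad Y_h=-\partial_ZV_0+O(\eps),\\
Y_Z=-\Gamma^{-1}\partial_\varphi V_0-\eps\,\partial_\varphi V_1+O(\eps^2),\qquad Y_u=O(\eps^{10}).
\end{gathered}
\end{equation}

\subsection{The Kepler map}

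For $|f|\le\pi$ define
\[
\Phi(y,f)=\Omega(y)\int_0^f\frac{df_1}{\Gamma\,w(y,f_1)^2},\qquad\hT=(\hat\theta,\hat g)=\Theta-\Phi(y,f).
\]
Thus $\hT$ is the value that the phases would have at the pericenter if there were no perturbation. By Kepler's third law,
\[
2\Phi(y,\pm\pi)=\pm T\,\Omega,\qquad T=2\pi(2\sigma\eps\cW)^{-3/2}\asymp\eta^{-3/2}.
\]
We use $(y,\hT)$ as coordinates on the section $f=-\pi$, and denote by $\cP:(y,\hT)\mapsto(y^+,\hT^+)$ the return map to this section. Let
\[
X=(I,G,Z/\eps)\in\RR^4 .
\]
Below, $\cS$, $\cD$, $\cL_0$ and $\cL_1$ are evaluated at the phases $\hT$ and at the parameters $G,Z,\gamma_3$ of the initial point.

\begin{proposition}\label{prop:return}
The map $\cP$ is defined for $y\in\cN$ and has the following properties.
\begin{enumerate}
\item During the revolution, $y$ varies by $O(\kappa)$, and
\[
X^+=X+\kappa\,(\cS+o(1)),\qquad h^+=h-\kappa\,(\partial_Z\cL_0+o(1)),\qquad u^+=u+O(\kappa\eps^{10}).
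\]
\item Along a curve $\tau\mapsto(y,\hT)$ with $|\partial_\tau y|\le\eps\kappa$ and $\partial_\tau\hT=O(1)$,
\[
\partial_\tau y^+=O(\kappa),\qquad\partial_\tau I^+=\kappa\big((\partial_\tau\hT\cdot\partial_\Theta)\,\partial_\theta\cL_1+o(1)\big),\qquad\partial_\tau\hT^+=\partial_\tau\big[(T\Omega)(y^+)\big]+O(1).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{ode}, $y$ varies by $O(\kappa)\ll\beta$, so the solution exists for $|f|\le\pi$. From \eqref{w} we get
\[
\partial_y^j\Phi=O(\beta^{-j}w^{-3/2})\quad(j=0,1,2),\qquad\int_{-\pi}^\pi w^{-1/2}df=O(|\log\eps|),\qquad\int_{-\pi}^\pi w^{-2}df=O(\eta^{-3/2}).
\]
In the variables $(y,\hT)$ the large term of \eqref{ode} disappears:
\begin{equation}\label{ode2}
y'=\kappa w\,Y(y,\hT+\Phi,f),\qquad\hT'=-\kappa w\,\partial_y\Phi\,Y+\kappa w\,O(1)+\sigma\kappa w^{-1}O(1).
\end{equation}
Since $\sigma w^{-1/2}=O(\beta^{-1})$, every term of $\hT'$ is $O(\kappa\beta^{-1}w^{-1/2})$. Hence $\hT$ varies by $O(\kappa\beta^{-1}|\log\eps|)=o(\eps)$.

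\emph{Part 1.} Let $\hat\theta_0,\hat g_0$ be the initial phases. Uniformly on compact subsets of $(-\pi,\pi)$, we have
\[
w=w_*+o(1),\qquad\theta=\hat\theta_0+\nu G^{-3}\omega^0t_*(f)+o(1),\qquad g=\hat g_0+o(1).
\]
The integrand $wY$ is bounded. So \eqref{Y} gives the formulas for $I$, $G$, $h$ and $u$. It also shows that the term $-\eps\,\partial_\varphi V_1$ contributes $-\kappa\eps(\partial_{\gamma_3}\cL_1+o(1))$ to $Z^+-Z$.

It remains to check that $\int w\,\Gamma^{-1}\partial_\varphi V_0\,df=o(\eps)$. Freeze $y$ at its initial value and $g$ at $\hat g_0$. The integral then vanishes, because $w$ has only the harmonics $0,\pm1$ in $f$, while $\partial_\varphi V_0$ has only the harmonics $\pm2$. Freezing $y$ costs $O(\kappa)$. The last component of $\Omega$ is $O(\eps\beta)$, so $g-\hat g_0=O(\eps\beta w^{-3/2})+o(\eps)$. Freezing $g$ therefore costs $O(\eps\beta|\log\eps|)+o(\eps)=o(\eps)$.

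\emph{Part 2.} In \eqref{ode2}, a derivative with respect to $\hT$ does not change the bounds. A derivative with respect to $y$ multiplies them by at most $O(\beta^{-1}w^{-3/2})$. Hence the variations $U_1=\kappa^{-1}\partial_\tau y$ and $U_2=\partial_\tau\hT$ satisfy
\[
U_1'=w\,\partial_\Theta Y\,U_2+O(\kappa\beta^{-1}w^{-1/2})\,U_1,\qquad U_2'=O(\kappa\beta^{-1}w^{-1/2})\,U_2+O(\kappa^2\beta^{-2}w^{-2})\,U_1 .
\]
The coefficient $w\,\partial_\Theta Y$ is bounded. The other three coefficients have integral $o(1)$, by \eqref{two}. By Gronwall's inequality $U_1$ and $U_2$ stay bounded. Then $U_2$ varies by $o(1)$, and since $|U_1(-\pi)|\le\eps$,
\[
U_1(\pi)=\Big(\int_{-\pi}^\pi w\,\partial_\Theta Y\,df\Big)U_2(-\pi)+o(1).
\]
Passing to the limit in the integral as in Part 1 gives the formula for $\partial_\tau I^+$. Finally, when $f=\pi$ is relabeled $f=-\pi$, the phases $\Theta$ do not change, so $\hT^+=\hT(\pi)+(T\Omega)(y^+)$. This gives the last formula.
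\end{proof}

\section{Shadowing by nested arcs}\label{sec:arcs}

We now show that the phases can be chosen freely at each passage, and use this to steer $X$. The constants are chosen in the following order: $\cT$ and $\nu$, then $c$ and $B$, then a small $\lambda>0$, and last $\eps$. The constants in $O(\lambda)$ do not depend on $\lambda$.

\subsection{Free choice of the phases}

\begin{definition}
A \emph{test arc} is a $C^1$ curve $\tau\in[-\lambda,\lambda]\mapsto(y,\hT)\in\cN\times\TT^3$ along which
\[
|\partial_\tau y|\le\eps\kappa,\qquad|\partial_\tau\hT-(\omega^0,0)|\le\lambda,\qquad|\cD|\ge c .
\]
Its center is the point $\tau=0$.
\end{definition}

\begin{lemma}\label{lem:stretch}
Let $\Arc$ be a test arc with $\cP(\Arc)\subset\cN\times\TT^3$, and let $y_0$ be the slow variables of the image of its center. Let $\Theta_0\in\TT^3$ satisfy $|\cD(y_0,\Theta_0)|\ge2c$. Then $\cP(\Arc)$ contains a test arc on which $\hT=\Theta_0+O(\lambda)$.
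\end{lemma}

\begin{proof}
We evaluate $\cW$, $T$, $\Omega$ and $G$ at $y^+$. On $\cN$ we have $\partial_I\cW=\nu G^{-3}\omega^0+O(\beta)$ and $\partial_G\cW=O(\beta)$. So Proposition~\ref{prop:return} gives
\[
\partial_\tau\cW=\kappa\nu G^{-3}\big(\cD+O(\lambda)+o(1)\big),
\]
which has constant sign and size $\asymp\kappa$. As $T$ is proportional to $\cW^{-3/2}$, it follows that
\[
|\partial_\tau T|\asymp\Lambda:=\kappa\beta^{-1}\eta^{-3/2},\qquad\partial_\tau(T\cW)=\tfrac13\cW\,\partial_\tau T .
\]
Note that $T\kappa\asymp\beta\Lambda$, and that $\eps\beta\Lambda\to\infty$ by \eqref{two}. The last component of $\Omega$ is $-3\eps\cW/G+O(\eps^2)$ in the $C^1$ norm. The formula for $\partial_\tau\hT^+$ therefore yields
\begin{align*}
\partial_\tau\hat\theta^+&=\partial_I\cW\,\partial_\tau T+O(T\kappa)+O(1)=\big(\nu G^{-3}\omega^0+o(1)\big)\,\partial_\tau T,\\
\partial_\tau\hat g^+&=-\eps G^{-1}\cW\,\partial_\tau T+O(\eps\beta T\kappa+\eps^2\Lambda+1)=-\eps G^{-1}\cW\,(1+o(1))\,\partial_\tau T .
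\end{align*}
Reparametrize $\cP(\Arc)$ by $\tau'$, where $d\tau'=\nu G^{-3}\partial_\tau T\,d\tau$. Then $\tau'$ ranges over an interval of length $\asymp\lambda\Lambda$, and
\[
\partial_{\tau'}y^+=O(\kappa/\Lambda)=o(\eps\kappa),\qquad\partial_{\tau'}\hat\theta^+=\omega^0+o(1),\qquad-\partial_{\tau'}\hat g^+\asymp\eps\beta .
\]
The total variation of $\hat g^+$ tends to infinity. So $\hat g^+$ equals the last component of $\Theta_0$ at some point in the middle third of the interval. By Kronecker's theorem, every segment of direction $\omega^0$ and of some length depending only on $\lambda$ passes within $\lambda$ of each point of $\TT^2$. Hence, after a bounded further change of $\tau'$, we reach a point where $|\hT^+-\Theta_0|\le2\lambda$.

Take the piece of parameter length $2\lambda$ centered there. On it $\hT^+=\Theta_0+O(\lambda)$ and $y^+=y_0+O(\kappa)$. Thus $|\cD|\ge c$ on it if $\lambda$ is small, and it is a test arc.
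\end{proof}

\subsection{Following a sequence of actions}

\begin{proposition}\label{prop:steer}
Let $X^0,\dots,X^{n_1}\in\RR^4$ satisfy $|X^{n+1}-X^n|\le c\kappa/2$ and $n_1\le\kappa^{-1}\eps^{-3}$. Assume that at these points $(G,Z)$ lies in a fixed compact subset of the interior of $\cT$, that $|I-I^0|\le B\beta/2$, and that $2\beta/B\le\cW\le B\beta/2$. Then there is an orbit of $\cP$ in $\cN\times\TT^3$ whose $n$-th point satisfies $X=X^n+O(\kappa)$ for $0\le n\le n_1$.
\end{proposition}

\begin{proof}
We construct test arcs $\Arc_n\subset\cP(\Arc_{n-1})$. For $\Arc_0$ take $y$ constant, with $X=X^0$ and $u=0$, and let $\hT$ run along a segment of direction $(\omega^0,0)$ centered at a point where $|\cD|\ge2c$.

Given $\Arc_{n-1}$, let $y_n$ and $X_n$ be the values of $y$ and $X$ at the image of its center, and put $d_n=|X^n-X_n|$. Thus $d_1=O(\kappa)$. Along a test arc, $X$ varies by $O(\lambda\kappa)$ and $\cS$ varies by $O(\lambda)$. By Proposition~\ref{prop:return}, we therefore have $X=X_n+O(\lambda\kappa)$ on all of $\cP(\Arc_{n-1})$. Moreover $u=O(n_1\kappa\eps^{10})=o(1)$ there. So this curve lies in $\cN\times\TT^3$ as long as $d_n=O(\kappa)$.

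Choose a unit vector $\alpha$ with $X^n-X_n=d_n\alpha$. Let $\Theta_0$ be given by Proposition~\ref{prop:kick} for $\alpha$ and $y_n$, and let $\Arc_n$ be given by Lemma~\ref{lem:stretch}. Then
\[
\Delta:=X_{n+1}-X_n=\kappa\big(\cS(y_n,\Theta_0)+O(\lambda)+o(1)\big).
\]
For small $\lambda$ this gives $\alpha\cdot\Delta\ge c\kappa$ and $|\Delta|\le B_1\kappa$, where $B_1=1+\sup|\cS|$. If $d_n\ge B_1^2\kappa/c$, then
\[
|X^n-X_{n+1}|^2\le d_n^2-2c\kappa d_n+B_1^2\kappa^2\le(d_n-c\kappa/2)^2,
\]
and so $d_{n+1}\le d_n$. Otherwise $d_{n+1}\le(B_1^2/c+B_1+c)\kappa$. Hence $d_n=O(\kappa)$ uniformly in $n$, and the construction continues up to $n=n_1$. Any point of $\Arc_{n_1}$ is the last point of an orbit whose $n$-th point lies on $\Arc_n$.
\end{proof}

\section{Proof of Theorems~\ref{thm:quant} and~\ref{thm:main}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:quant}}

By \eqref{frames} and \eqref{angles}, and since $C_2=S+O(\eps)$,
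\begin{equation}\label{C2}
\tilde C_2=\Big(\sqrt{G^2-Z^2}\,\sin h,\ -\sqrt{G^2-Z^2}\,\cos h,\ Z\Big)+O(\eps).
\end{equation}
For $y\in\cN$ we have $-E=\sigma\eps\cW+O(\sigma\kappa)$, and $\kappa/(\eps\beta)=O(\eps)$. Hence
\begin{equation}\label{a3}
a_3=\frac p{-2E}=\frac p{2\eta}\Big(\frac\beta\cW+O(\eps)\Big).
\end{equation}
By Lemma~\ref{lem:average} and Proposition~\ref{prop:normal}, both formulas are valid with the original elements on the left and the transformed variables on the right.

Let $(G^j,Z^j,h^j)$ be the values for which the leading term of \eqref{C2} equals $\tilde C_2^j$. Since $\mathcal K$ is compact in $\mathcal U$, the $|Z^j|$ are bounded below, and the $(G^j,Z^j)$ lie in a fixed compact subset of the convex set $\{|Z|<G<1\}$. Let $\cT$ be a compact neighborhood of the convex hull of that subset.

We have $W(I^0)=0$, $\partial_JW(I^0)\ne0$ and $\eps\ll\beta$. So, for $a$ in a compact subset of $(0,\infty)$, the equation $\cW(J,K^0,G)=\beta/a$ has a solution $J(G,a)=J^0+O(\beta)$ with bounded derivatives. To each $(G,Z,a)$ we associate the point
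\[
X=\big(J(G,a),\ K^0,\ G,\ Z/\eps\big).
\]
Define a sequence $X^n$ as follows. Start at $(G^1,Z^1,a_3^1)$. For each $j$, stay at $(G^j,Z^j,a_3^j)$ for $\lceil1/(\kappa|Z^j|)\rceil$ steps, and then move along a segment to the next triple. With steps of length at most $c\kappa/2$ in $X$, each segment takes $O(1/(\eps\kappa))$ steps. The total number of steps is
\[
O\big(N/(\eps\kappa)\big)=O(N\rho^{-2}\eps^{-4}).
\]
Since $N\le1/\eps$, Proposition~\ref{prop:steer} applies for a suitable $B$. It gives an orbit of $\cP$, and thus a solution of \eqref{newton}.

During the $j$-th stay, $G$, $Z$ and $\beta/\cW$ are within $O(\kappa/\beta)$ of $G^j$, $Z^j$ and $a_3^j$. By \eqref{L0}, $\partial_Z\cL_0$ has the sign of $Z$, and its modulus is at least $6\pi|Z|$ whatever the phases. By Proposition~\ref{prop:return}, the successive values of $h$ are then monotone, with increments between $5\pi|Z^j|\kappa$ and $O(\kappa)$ in modulus. So $h$ makes more than two turns during the stay, and $h=h^j+O(\kappa)$ throughout some revolution. On that revolution, \eqref{C2} and \eqref{a3} give
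\[
\tilde C_2=\tilde C_2^j+O(\eps),\qquad a_3=\frac p{2\eta}\big(a_3^j+O(\eps)\big).
\]

Finally, \eqref{newton} is invariant when lengths are multiplied by $2\eta/p$ and times by $(2\eta/p)^{3/2}$. This dilation preserves $\tilde C_2$ and removes the factor in front of $a_3^j$. Afterwards $a_3\asymp1$, so each revolution takes a time $O(1)$, and the time estimate follows. The remaining assertions hold because $y$ stays near $\cN$, with $a_*\asymp\eps^2$, $1/p=O(\eps^2)$ and $\eta/p\asymp\rho\,\eps^{24/5}$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Move each $\tilde C_2^j$ by less than $\delta/2$, so that the itinerary lies in $\mathcal U$. Apply Theorem~\ref{thm:quant} to this finite set, with $\rho=1$ and $\eps$ small. We obtain a collision-free solution which satisfies the strict inequalities of Theorem~\ref{thm:main} at times $t_1<\dots<t_N$. Solutions depend continuously on their initial conditions, so the same inequalities hold on an open neighborhood of its initial condition in the full phase space. \qed

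\end{document}
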